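\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Soliton resolution for the mCH equation]{Soliton resolution and the critical angle $\pi/3$ for the modified Camassa--Holm equation with nonzero boundary conditions}
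\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modified Camassa--Holm (mCH) equation for all initial momenta $m_0>0$ with $m_0-1\in H^1(\R)$. In Lagrangian variables the solution is global. We prove that, as $t\to\pm\infty$ and uniformly in space, it splits into one-solitons, one for each pair of eigenvalues $\pm\cos\theta_j$ of the Lax operator. No weight, smallness or genericity is assumed, and there may be infinitely many eigenvalues. It follows that the angle $\pi/3$, known to separate smooth from loop-shaped one-solitons, governs general solutions. We also determine exactly which multisolitons are regular for all times.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The modified Camassa--Holm (mCH) equation
\begin{equation}\label{mCH}
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m\coloneqq u-u_{xx},
\end{equation}
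goes back to Fokas \cite{F95}, Fuchssteiner \cite{Fu96}, and Olver and Rosenau \cite{OR96}; the Lax pair used below is Qiao's \cite{Q06}. For solutions vanishing at infinity, local well-posedness, wave breaking and peakons are treated in \cite{GLOQ13}, and a Lagrangian formulation in \cite{GL18}.

On the background $u\to1$ the equation has smooth solitons. Matsuno \cite{M13} constructed multisolitons by a direct method. Boutet de Monvel, Karpenko and Shepelsky \cite{BKS20} developed the Riemann--Hilbert formalism and used it to describe the one-solitons. These depend on an angle $\theta\in(0,\frac\pi2)$. By \cite[Theorem 5.7]{BKS20}, they are smooth for $\theta<\frac\pi3$, have finite smoothness for $\theta=\frac\pi3$, and are loop-shaped for $\theta>\frac\pi3$. For multisolitons, a sufficient condition of regularity, which in our notation reads $\sum_j\sin\theta_j<\frac12$, appears in \cite[Corollary 2.3]{SCS26} in the context of the equation with sources.

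The formalism of \cite{BKS20} has led to large-time asymptotics in the solitonless case \cite{BKS22}. It has also led to soliton resolution in four open sectors of the half-plane, for $m_0-1$ in the weighted space $H^{2,1}$ and finitely many eigenvalues \cite{YTL22}. Global existence for positive data in weighted spaces is claimed in \cite{YFL22}; see, however, Remark~\ref{rem:blow}. Stability results in unweighted spaces concern data close to a soliton or a multisoliton: see \cite{DLL25} for \eqref{mCH}, \cite{LTT26} for the mCH equation with linear dispersion, and \cite{CLLW26} for the Camassa--Holm equation.

Here we consider \eqref{mCH} with initial data subject only to
\begin{equation}\label{IC}
m(x,0)=m_0(x)>0,\qquad m_0-1\in H^1(\R).
\end{equation}
The Lax operator then has a finite or infinite sequence of eigenvalues $\pm\cos\theta_j$, with $\theta_1>\theta_2>\dots$. We extend the theorem of \cite{BKS20} from one-solitons to all these solutions, as follows.
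\begin{enumerate}[\textbullet]
\item In the Lagrangian variables $(y,t)$ the solution is global. As $t\to\pm\infty$ it is the sum of the one-solitons with angles $\theta_j$ and of a remainder tending to zero uniformly on the whole line (Theorem~\ref{thm:res}).
\item If $\theta_1>\frac\pi3$, the solution blows up in finite time, forward and backward. If $\theta_1=\frac\pi3$, then $m$ is unbounded. If $\theta_1<\frac\pi3$, the Lagrangian solution is regular for large $|t|$, and it is regular for all $t$ under an explicit condition on the energy (Theorem~\ref{thm:main}).
\item A multisoliton with at least two components is regular for all times if and only if $\theta_1\le\frac\pi3$. In the case of equality it blows up in infinite time (Corollary~\ref{cor:multi}).
\end{enumerate}
We obtain neither decay rates nor limiting phase shifts; on these points \cite{BKS22,YTL22} say more in their weighted classes.

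Under \eqref{IC} the standard Jost solutions need not exist, so we work with Weyl solutions. The main step is to show that all large-time limits of translates of the solution are reflectionless. For space translations, this is the theorem of Remling \cite{R11}, which rests on work of Breimesser and Pearson \cite{BP00}. Kotani \cite{K13} extended it to the Korteweg--de Vries flow for special initial data by localizing in energy, and Remling \cite{R14} raised the question for Toda flows. We also localize in energy, but the argument is different: it combines an averaging property of $L^2$ potentials, the Szeg\H{o} condition of Killip and Simon \cite{KS09}, and a harmonic measure estimate. For a resolution into infinitely many solitons in the reflectionless Korteweg--de Vries case, see \cite{E23}. Our pointwise lower bound uses a trace formula in the style of Gesztesy and Simon \cite{GS96}.

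Section~\ref{sec:2} contains the Lagrangian formulation and the spectral preliminaries. In Section~\ref{sec:3} we study the eigenfunctions for large $(y,t)$. Section~\ref{sec:4} proves the soliton resolution, and Section~\ref{sec:5} draws the consequences for regularity.

\begin{notations*}
We write $\X\coloneqq1+H^1(\R;\R)$, $\|\cdot\|_p$ for the $L^p(\R)$ norm, and $S_yf\coloneqq f(\,\cdot+y)$. A Herglotz function is an analytic map of the upper half-plane $\C^+$ into itself; its values on $\R$ are boundary values from $\C^+$. A \emph{strong solution} of \eqref{mCH} on an interval $J$ is a distributional solution with $m\in C(J;\X)$ and $u=\frac12\eul^{-|x|}*m$.
\end{notations*}

\section{Lax pair and eigenfunctions}\label{sec:2}
\subsection{The mCH equation in the $(y,t)$ scale}

As in \cite{M13,BKS20}, we use a variable $y$ with $y_x=m$. Our unknown is $v=1/m$, which we allow to change sign. For $v\in\X$ let
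\[
A[v](y)\coloneqq\int_y^{\infty}\eul^{-\int_y^sv}\,\dd s,\qquad B[v](y)\coloneqq\int_{-\infty}^y\eul^{-\int_s^yv}\,\dd s.
\]
By the Cauchy--Schwarz inequality both kernels are at most $\eul^{\|v-1\|_2^2/2}\eul^{-|s-y|/2}$. Hence $A$ and $B$ are the unique bounded solutions of
\begin{equation}\label{AB}
A_y=vA-1,\qquad B_y=1-vB.
\end{equation}
We consider the evolution equation
\begin{equation}\label{flow}
v_t=A[v]-B[v].
\end{equation}

\begin{proposition}\label{prop:gwp}
For each $v_0\in\X$, equation \eqref{flow} has a unique solution $v\in C^1(\R;\X)$ with $v(0)=v_0$. It conserves $\|v-1\|_2$ and
\[
E[v]\coloneqq\int_\R\left(4v_y^2+(v^2-1)^2\right)\dd y.
\]
In particular, $M\coloneqq\sup_t\|v(t)-1\|_{H^1}<\infty$.
\end{proposition}

\begin{proof}
For $v,\tilde v\in\X$, \eqref{AB} gives
\[
A[v](y)-A[\tilde v](y)=-\int_y^\infty\eul^{-\int_y^sv}\,(v-\tilde v)(s)\,A[\tilde v](s)\,\dd s,
\]
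and similarly for $B$. By Young's inequality and \eqref{AB}, the maps $A,B\colon\X\to\X$ are Lipschitz on bounded sets (note that $A[1]=B[1]=1$). So \eqref{flow} is locally well-posed as an ordinary differential equation in $\X$. From \eqref{AB} we get $(A+B)_y=v(A-B)$, $(A-B)_y=v(A+B)-2$ and $(AB)_y=A-B$. Therefore
\[
(v-1)v_t=(A+B-AB)_y,\qquad\left(4v_y^2+(v^2-1)^2\right)_t=4\left((v^2-1)(A+B)-4v\right)_y.
\]
Integration gives the two conservation laws, and these bound the $H^1$ norm.
\end{proof}

Since $A$ and $B$ have one more derivative than $v$, higher Sobolev regularity of $v_0$ is preserved. The form $v\,\dd y+AB\,\dd t$ is closed, so we may define
\begin{equation}\label{param}
x(y,t)\coloneqq\int_{(0,0)}^{(y,t)}(v\,\dd y+AB\,\dd t),\qquad\hat u(y,t)\coloneqq\frac{A+B}2-1.
\end{equation}
To data \eqref{IC} we associate $v_0\in\X$ by $y=\int_0^xm_0$ and $v_0(y)=1/m_0(x)$.

\begin{proposition}\label{prop:corr}
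On any time interval on which $v>0$, the formula $u(x(y,t),t)=1+\hat u(y,t)$ defines a strong solution of \eqref{mCH}, with $m=1/v$. The maximal strong solution of \eqref{mCH}--\eqref{IC} is unique and is obtained in this way. It lives on the largest interval $J\ni0$ on which $v>0$, and $\|m(t)\|_\infty\to\infty$ at each finite endpoint of $J$.
\end{proposition}

\begin{proof}
If $v(\cdot,t)>0$, then $x(\cdot,t)$ is a bi-Lipschitz $C^1$ diffeomorphism and $\partial_x=v^{-1}\partial_y$. By \eqref{AB}, $u_x=(A-B)/2$ and $u-u_{xx}=1/v$. Thus $\dd y=m\,\dd x-(u^2-u_x^2)m\,\dd t$, and the closedness of this form is \eqref{mCH}. The change of variable preserves continuity in time with values in $\X$.

Conversely, let $u$ be a strong solution. The velocity $u^2-u_x^2$ and its $x$-derivative $2u_xm$ are continuous and bounded, locally uniformly in $t$. Let $x(y,t)$ be its flow, starting from the inverse of $x\mapsto\int_0^xm_0$. Equation \eqref{mCH} gives $m\,x_y=1$, so that $v\coloneqq x_y=1/m$ is positive and $v_t=2u_xm\,x_y=2u_x$. As functions of $y$, $u+u_x$ and $u-u_x$ are bounded solutions of \eqref{AB}. Hence $v$ solves \eqref{flow}, and Proposition~\ref{prop:gwp} gives uniqueness. At a finite endpoint of $J$, the continuous function $\inf_yv(y,t)$ vanishes.
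\end{proof}

From now on $v(y,t)$ is a solution of \eqref{flow}. We let $\K$ be the ball $\{v\in\X:\|v-1\|_{H^1}\le M\}$ with the topology of locally uniform convergence. It is a compact metrizable space, invariant under the shifts $S_y$.

\subsection{Lax pair}

In the $(y,t)$ scale, the Lax pair of \cite{Q06,BKS20} reads
\begin{equation}\label{Lax}
\Psi_y=\frac12\begin{pmatrix}-v&\lambda\\-\lambda&v\end{pmatrix}\Psi,\qquad
\Psi_t=\begin{pmatrix}\lambda^{-2}&-\lambda^{-1}B\\\lambda^{-1}A&-\lambda^{-2}\end{pmatrix}\Psi.
\end{equation}
Its compatibility condition is \eqref{AB}--\eqref{flow}. Let $\mathsf T(y,t,\lambda)$ be the matrix solution with $\mathsf T(0,0,\lambda)=I$. It is analytic in $\lambda\ne0$, real for real $\lambda$, and has determinant $1$. The coefficients in \eqref{Lax} are bounded in $(y,t)$. So, locally uniformly in $\lambda\neq0$, every solution satisfies
\begin{equation}\label{crude}
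|\Psi(y,t)|\le\eul^{C|t|}|\Psi(y,0)|\le\eul^{C(|y|+|t|)}|\Psi(0,0)|.
\end{equation}

The $y$-equation is $L\Psi=\lambda\Psi$ for the self-adjoint Dirac operator
\[
L=L[v]\coloneqq\begin{pmatrix}0&-2\partial_y+v\\2\partial_y+v&0\end{pmatrix}.
\]
The first component $\psi$ of $\Psi$ solves
\begin{equation}\label{Schr}
-4\psi_{yy}+q\psi=(\lambda^2-1)\psi,\qquad q\coloneqq v^2-1-2v_y\in L^2(\R),\quad\|q\|_2^2=E[v].
\end{equation}
The essential spectrum of $L$ is $\R\setminus(-1,1)$. In $(-1,1)$ the eigenvalues are simple and symmetric about $0$. Zero is not one of them, since the solutions for $\lambda=0$ are spanned by $(\eul^{-\frac12\int v},0)^{\mathsf t}$ and $(0,\eul^{\frac12\int v})^{\mathsf t}$. We denote the eigenvalues in $(0,1)$ by
\[
\lambda_j=\cos\theta_j,\qquad\tfrac\pi2>\theta_1>\theta_2>\dots>0,
\]
and their number by $\N\le\infty$. For $j>\N$ we put $\theta_j=0$ and $\lambda_j=1$. By \eqref{crude} and its time reversal, the $\theta_j$ do not depend on $t$. They are the angles of the zeros $\mu=\eul^{\ii\theta}$ in \cite{BKS20}.

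\subsection{Eigenfunctions}

For $\lambda\in\C^+$, the $y$-equation has a solution $(\psi_1,\psi_2)^{\mathsf t}$ that is square integrable near $\pm\infty$, unique up to a factor. Let $w_\pm[v](\lambda)\coloneqq\psi_2(0)/\psi_1(0)$ be the Weyl functions. The identity
\begin{equation}\label{green}
\partial_y\Im(\psi_1\bar\psi_2)=\tfrac12\Im\lambda\,\left(|\psi_1|^2+|\psi_2|^2\right)
\end{equation}
shows that $w_+$ and $-w_-$ are Herglotz functions. They extend through $(-1,1)$ to odd meromorphic functions, real on $(-1,1)$, with $w_+(0)=0$ and $w_-(0)=\infty$. The eigenvalues in $(-1,1)$ are the points where $w_+=w_-$ in $\R\cup\{\infty\}$. For $v\equiv1$ we have
\[
w_\pm[1]=\frac{1\pm\ii k}{\lambda},\qquad k(\lambda)\coloneqq\ii\sqrt{1-\lambda^2}\quad\text{(principal branch)}.
\]

For fixed $\lambda\in\C^+$, the maps $v\mapsto w_\pm[v](\lambda)$ are continuous on $\K$. Indeed, by \eqref{green}, Weyl solutions of unit length at $y=0$ have squared $L^2$ norm at most $1/\Im\lambda$ on their half-line, so their limits are Weyl solutions. In particular $w_\pm(\ii)$ is bounded on $\K$. The Herglotz property then gives
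\begin{equation}\label{wbound}
|w_\pm[v](\lambda)|\le C/\Im\lambda\qquad\text{for $v\in\K$ and $\lambda$ in a bounded subset of $\C^+$.}
\end{equation}
The functionals $v(0)$, $A[v](0)$ and $B[v](0)$ are also continuous on $\K$, the last two by dominated convergence.

We use two known facts about the Weyl function $\mathsf m(z)$ of $-\partial^2+Q$ on $(0,\infty)$, for real $Q\in L^2$. First, $\mathsf m(z)=-\sqrt{-z}+o(1)$ as $z\to-\infty$ \cite{A81}. Second, by \cite[Theorem 1.2]{KS09},
\[
\int_0^\infty\log\left(\frac{\Im\mathsf m(z)}{4\sqrt z}+\frac12+\frac{\sqrt z}{4\Im\mathsf m(z)}\right)\sqrt z\,\dd z<\infty.
\]
By \eqref{Schr}, $\pm\frac12(\lambda w_\pm-v(0))$ is such a function, for $Q(y)=\frac14q(\pm y)$ and $z=\frac14(\lambda^2-1)$. Hence
\begin{gather}
w_\pm(\lambda)=\pm\ii+v(0)\lambda^{-1}+o(\lambda^{-1})\quad\text{as }\lambda\to\ii\infty,\label{winf}\\
\log|\Im w_\pm|\in L^1_{\mathrm{loc}}(1,\infty).\label{szego}
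\end{gather}

Put $w_\pm(y,t,\lambda)\coloneqq w_\pm[S_yv(t)](\lambda)$ and $w_\pm^0(\lambda)\coloneqq w_\pm(0,0,\lambda)$. Define
\[
\Psi_\pm(y,t,\lambda)\coloneqq\mathsf T(y,t,\lambda)\begin{pmatrix}1\\w_\pm^0(\lambda)\end{pmatrix},
\]
and let $\psi_\pm$ be the first component of $\Psi_\pm$. By \eqref{crude}, $\Psi_\pm(\cdot,t,\lambda)$ is a Weyl solution for every $t$. Thus $\Psi_\pm=\psi_\pm\,(1,w_\pm)^{\mathsf t}$, with $\psi_\pm\neq0$ for $\lambda\in\C^+$. Since $\det\mathsf T=1$, we have
\begin{equation}\label{g}
g(y,t,\lambda)\coloneqq\frac1{w_-(y,t,\lambda)-w_+(y,t,\lambda)}=\frac{\psi_+\psi_-}{w_-^0-w_+^0}.
\end{equation}
This is an odd Herglotz function of $\lambda$.

\subsection{Spectral data}

By \eqref{szego}, $\Im w_+^0>0>\Im w_-^0$ for almost every $\lambda>1$. For such $\lambda$ the matrix $\mathsf T$ is real, and so
\begin{equation}\label{scat}
\Psi_-=a\overline{\Psi_+}+b\Psi_+,\qquad a\coloneqq\frac{w_+^0-w_-^0}{2\ii\Im w_+^0},\quad b\coloneqq1-a,\qquad|a|^2-|b|^2=\frac{|\Im w_-^0|}{\Im w_+^0}.
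\end{equation}
The reflection coefficient $R\coloneqq b/a$ satisfies $|R|<1$. Moving the base point $(0,0)$ only rescales $\Psi_\pm$, so it does not change $|R|$. Inserting \eqref{scat} into \eqref{g}, we get
\begin{equation}\label{greal}
g=\frac{\ii|\psi_+|^2}{2\Im w_+^0}\left(1+R\,\frac{\psi_+}{\overline{\psi_+}}\right).
\end{equation}
Here $\psi_+\ne0$, because $\Im\bigl(\overline{\psi_1}\psi_2\bigr)=\Im w_+^0$ for the components of $\Psi_+$. Formulas \eqref{scat} and \eqref{greal} have exact counterparts with $\Psi_+$ and $\Psi_-$ exchanged.

For each eigenvalue $\lambda_j$, let $\chi_j(y,t)$ be a real solution of \eqref{Lax} at $\lambda=\lambda_j$ with $\|\chi_j(\cdot,0)\|_2=1$. By \eqref{AB}, a real solution of \eqref{Lax} satisfies
\[
\partial_t(\psi_1^2+\psi_2^2)=2\lambda^{-2}\,\partial_y\left(A\psi_1^2+B\psi_2^2-4\lambda^{-1}\psi_1\psi_2\right).
\]
Hence $\|\chi_j(\cdot,t)\|_2=1$ for all $t$. As $\chi_j$ vanishes nowhere, we can define the center $Y_j(t)$ by
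\begin{equation}\label{center}
\int_{-\infty}^{Y_j(t)}|\chi_j(y,t)|^2\,\dd y=\frac12.
\end{equation}

\section{Eigenfunctions for large $(y,t)$}\label{sec:3}
\subsection{Nonreal spectral parameter}

In the spirit of \cite{JM82}, we compute growth rates as mean values of Weyl functions.

\begin{proposition}\label{prop:av}
Let $F$ and $G$ be continuous on $\K$. Suppose that $\Omega\in C^1(\R^2)$ satisfies $\Omega_y=F(S_yv(t))$ and $\Omega_t=G(S_yv(t))$. Then, as $|y|+|t|\to\infty$,
\[
\Omega(y,t)=F(1)y+G(1)t+o(|y|+|t|).
\]
In particular, $x(y,t)=y+t+o(|y|+|t|)$, and for each $\lambda\in\C^+$,
\begin{equation}\label{lyap}
\log\psi_\pm(y,t,\lambda)=\pm\tfrac\ii2k(\lambda)\left(y-2t\lambda^{-2}\right)+o(|y|+|t|).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $F(1)=G(1)=\Omega(0,0)=0$. Let $\varepsilon>0$. By compactness, there are $\ell,\delta>0$ such that $|F(v)|+|G(v)|\le\varepsilon$ for all $v\in\K$ with $\int_{-\ell}^\ell(v-1)^2<\delta$. For any $v\in\K$, the set of $y$ for which $S_yv$ violates the last condition has measure at most $2\ell M^2/\delta$. Hence, for every interval $I$ and every $v\in\K$,
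\[
\int_I\left(|F(S_yv)|+|G(S_yv)|\right)\dd y\le\varepsilon|I|+C_\varepsilon.
\]
Let $T=|y|+|t|$. Integrate $\dd\Omega$ along the path $(0,0)\to(s,0)\to(s,t)\to(y,t)$ and average over $s\in[0,T]$. This gives $|\Omega(y,t)|\le4\varepsilon T+3C_\varepsilon$, which proves the first claim. We apply it to \eqref{param} and to
\begin{equation}\label{dlog}
\partial_y\log\psi_\pm=\tfrac12(\lambda w_\pm-v),\qquad\partial_t\log\psi_\pm=\lambda^{-2}-\lambda^{-1}Bw_\pm.\qedhere
\end{equation}
\end{proof}

In the rest of this section, $(y_n,t_n)$ is a sequence with $T_n\coloneqq|y_n|+|t_n|\to\infty$. Passing to a subsequence, we assume that $(y_n,t_n)/T_n\to(\eta,\tau)$, and we put
\[
\Theta(\lambda)\coloneqq k(\lambda)\left(\eta-2\tau\lambda^{-2}\right).
\]

\subsection{Continuous spectrum}

\begin{proposition}\label{prop:refl}
Assume that $S_{y_n}v(t_n)\to\tilde v$ in $\K$, and let $\tilde g(y,\lambda)$ be the function \eqref{g} associated with $\tilde v$. Then for every $y$,
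\begin{equation}\label{refl}
\arg\tilde g(y,\lambda)=\tfrac\pi2\quad\text{for almost every real $\lambda$ with $|\lambda|>1$.}
\end{equation}
\end{proposition}

\begin{proof}
Replacing $y_n$ by $y_n+y$, we may take $y=0$. By symmetry we may take $\lambda>1$. The function $\Theta$ continues analytically from $\C^+$ across $(1,\infty)$, where it is real and nonconstant. So it suffices to prove \eqref{refl} near a point $\lambda_0>1$ with $\Theta'(\lambda_0)\ne0$. We treat the case $\Theta'(\lambda_0)>0$. In the other case the roles of $\Psi_+$ and $\Psi_-$ are exchanged.

Choose $\rho<\lambda_0-1$ so small that $\Im\Theta(\lambda)\ge c\Im\lambda$, with $c>0$, on the closure of the half-disc $D=\{\lambda\in\C^+:|\lambda-\lambda_0|<\rho\}$. Let $I$ be its diameter and $\Gamma$ its boundary arc. Let $D'$ and $I'$ be the corresponding sets for the radius $\rho/2$. Put
\[
g_n(\lambda)\coloneqq g(y_n,t_n,\lambda),\qquad h_n(\lambda)\coloneqq\frac{\psi_+(y_n,t_n,\lambda)}{\psi_-(y_n,t_n,\lambda)}.
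\]

(i) \emph{Bound on $I$.} By \eqref{scat}, almost everywhere on $I$ we have $h_n=s_n/(a+bs_n)$, where $s_n\coloneqq(\psi_+/\overline{\psi_+})(y_n,t_n,\cdot)$ has modulus one. Therefore
\[
|h_n|\le\frac{1}{|a|-|b|}\le\frac{2|a|}{|a|^2-|b|^2}=\frac{|w_+^0-w_-^0|}{|\Im w_-^0|}\eqqcolon\Lambda.
\]
Clearly $\Lambda\ge1$. Moreover $\log\Lambda\in L^1(I)$, by \eqref{szego} and because $w_+^0-w_-^0$ is a Herglotz function. Let $O$ be the outer function in $\C^+$ with $|O|=1/\Lambda$ on $I$ and $|O|=1$ on $\R\setminus I$. Then $|O|\le1$ in $\C^+$, and $F_n\coloneqq Oh_n$ satisfies $|F_n|\le1$ almost everywhere on $I$.

(ii) \emph{Bound on $\Gamma$.} Define $e_n$ on $\Gamma$ by
\[
\log|h_n(\zeta)|=T_n\left(-\Im\Theta(\zeta)+e_n(\zeta)\right).
\]
By \eqref{lyap}, $e_n\to0$ pointwise. By \eqref{dlog} and \eqref{wbound}, $|e_n(\zeta)|\le C/\Im\zeta$. Dominated convergence gives $\int_\Gamma|e_n(\zeta)|\Im\zeta\,|\dd\zeta|\to0$.

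(iii) \emph{Bound in $D'$.} By \eqref{g},
\[
h_n=\left(\mathsf T_{11}+\mathsf T_{12}w_+^0\right)^2g(0,0,\cdot)/g_n,
\]
where $\mathsf T=\mathsf T(y_n,t_n,\cdot)$ is bounded on $D$ for each $n$. Herglotz functions and their reciprocals belong to the Hardy class $H^p(D)$ for $p<1$. Hence $F_n\in H^p(D)$ for $p<\frac14$, and $\log|F_n|$ is at most the Poisson integral of its boundary values (see \cite{D70}). On $\Gamma$, the Poisson kernel of $D$ is
\[
P(\lambda,\zeta)=\frac{\rho^2-|\lambda-\lambda_0|^2}{2\pi\rho}\,\frac{4\Im\lambda\,\Im\zeta}{|\zeta-\lambda|^2\,|\bar\zeta-\lambda|^2}.
\]
For $\lambda\in D'$ it lies between $c_1\Im\lambda\Im\zeta$ and $c_2\Im\lambda\Im\zeta$, with $c_1,c_2>0$. By (i) and (ii), for $\lambda\in D'$ and all large $n$,
\[
\log|F_n(\lambda)|\le T_n\Im\lambda\int_\Gamma\left(-cc_1(\Im\zeta)^2+c_2|e_n(\zeta)|\Im\zeta\right)|\dd\zeta|\le-c_3T_n\Im\lambda,
\]
with $c_3>0$. So for each integer $l\ge1$, the functions $F_n^l$ are bounded by $1$ in $D'$ and tend to zero there. It follows that $F_n^l\to0$ weak-$*$ in $L^\infty(I')$.

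(iv) \emph{The argument of $g_n$.} Since $1+Rs_n=(1-bh_n)^{-1}$, formula \eqref{greal} gives
\[
\arg g_n=\tfrac\pi2-\Im\log(1-bh_n)\quad\text{almost everywhere on }I.
\]
For $\delta\in(0,1)$ let $I_\delta\coloneqq\{\lambda\in I':|R|\le1-\delta,\ |b|\Lambda\le1/\delta\}$. On $I_\delta$ the function $b/O$ is bounded, so $(bh_n)^l=(b/O)^lF_n^l\to0$ weak-$*$ in $L^\infty(I_\delta)$ for every $l\ge1$.

On $I_\delta$, moreover, $bh_n$ takes its values in the closed disc $\{s/(1+s):|s|\le1-\delta\}$. This disc contains $0$ and lies in $\Re\zeta<\frac12$. On it, $\log(1-\zeta)$ is a uniform limit of polynomials without constant term. Hence $\arg g_n\to\frac\pi2$ weak-$*$ in $L^\infty(I_\delta)$.

On the other hand, the uniformly bounded harmonic functions $\arg g_n$ converge in $\C^+$ to $\arg\tilde g(0,\cdot)$. So their boundary values converge weak-$*$ to those of $\arg\tilde g(0,\cdot)$. This proves \eqref{refl} on $I_\delta$, and these sets exhaust $I'$ up to a null set.
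\end{proof}

\subsection{Discrete spectrum}

\begin{proposition}\label{prop:loc}
For each eigenvalue $\lambda_j$,
\[
\limsup_{n\to\infty}T_n^{-1}\log|\chi_j(y_n,t_n)|\le-\tfrac12\sin\theta_j\left|\eta-2\tau\lambda_j^{-2}\right|.
\]
\end{proposition}

\begin{proof}
Take a closed disc $\Delta\subset\{0<\Re\lambda<1\}$ centered at $\lambda_j$, on which $w_\pm^0$ have no pole except possibly $\lambda_j$. Put $\Phi_\pm=(\lambda-\lambda_j)\Psi_\pm$ if $\lambda_j$ is a pole, and $\Phi_\pm=\Psi_\pm$ otherwise. Then $\Phi_\pm$ is analytic on $\Delta$, and $\Phi_\pm(y,t,\lambda_j)$ is a nonzero constant multiple of $\chi_j(y,t)$.

The functions $T_n^{-1}\log|\Phi_\pm(y_n,t_n,\cdot)|$ are subharmonic on $\Delta$, and by \eqref{crude} they are uniformly bounded above. At the nonreal points of $\partial\Delta$ they converge to the harmonic function $\mp\frac12\Im\Theta$; this follows from \eqref{lyap}, \eqref{wbound} and complex conjugation. By the submean inequality and Fatou's lemma, the upper limit in the statement is at most
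\[
\mp\tfrac12\Im\Theta(\lambda_j)=\mp\tfrac12\sin\theta_j\left(\eta-2\tau\lambda_j^{-2}\right)
\]
for both choices of sign.
\end{proof}

\section{From reflectionless limits to solitons}\label{sec:4}

For $\theta\in(0,\frac\pi2)$ let
\begin{equation}\label{sol}
v_\theta(y)\coloneqq1-\frac{2\sin^2\theta}{1+\cos\theta\cosh(y\sin\theta)},\qquad
\hat u_\theta(y)\coloneqq\frac{2\sin^2\theta}{\cos\theta}\,\frac{\cos\theta+\cosh(y\sin\theta)}{\left(1+\cos\theta\cosh(y\sin\theta)\right)^2}.
\end{equation}
These are the functions $x_y$ and $\hat u$ of \cite[Theorem 5.7]{BKS20}, with $z=\cos\theta\,\eul^{y\sin\theta}$. Write $\kappa=\sin\theta$ and $\tanh\alpha=\kappa$. Substitution into \eqref{AB} shows that
\[
B[v_\theta](y)=A[v_\theta](-y)=1+\tan^2\theta\,\sech^2\frac{\kappa y+\alpha}2,
\]
and the half-sum of $A[v_\theta]$ and $B[v_\theta]$ is $1+\hat u_\theta$. In particular,
\begin{equation}\label{size}
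2\cos\theta-1=v_\theta(0)\le v_\theta<1,\qquad0<\hat u_\theta\le\tan^2\theta.
\end{equation}

The next statement is a version of the classical description of reflectionless potentials.

\begin{proposition}\label{prop:class}
Let $\tilde v\in\X$ satisfy \eqref{refl} for every $y$. If $L[\tilde v]$ has no eigenvalue in $(0,1)$, then $\tilde v\equiv1$. If it has exactly one, $\lambda_*=\cos\theta$, then $\tilde v$ is a translate of $v_\theta$.
\end{proposition}

\begin{proof}
In the first case, choose $\lambda_*=\cos\theta\in(0,1)$ arbitrarily. Fix $y$. On $(-1,1)$ the function $\tilde g(y,\cdot)$ is odd, vanishes at $0$, and increases between its poles, which can only be eigenvalues. Thus it is positive on $(0,1)$, except on an interval $(\lambda_*,\mu)$ with $\mu=\mu(y)\in[\lambda_*,1]$. In the first case $\mu=\lambda_*$.

A Herglotz function is determined up to a positive factor by its boundary argument, through its exponential representation. By \eqref{refl} and \eqref{winf}, we obtain
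\[
\tilde g(y,\lambda)=\frac{\lambda}{2\sqrt{1-\lambda^2}}\,h,\qquad h\coloneqq\frac{\mu^2-\lambda^2}{\lambda_*^2-\lambda^2}=1+\frac{f(y)}{\zeta},
\]
where $\zeta\coloneqq\lambda_*^2-\lambda^2$ and $f\coloneqq\mu^2-\lambda_*^2\in[0,\kappa^2]$.

By \eqref{g}, $\tilde g$ is a product of two solutions of \eqref{Schr} with Wronskian $\lambda/2$. Hence $f\in H^2_{\mathrm{loc}}$ and
\[
2\tilde g\tilde g_{yy}-\tilde g_y^2-(q+1-\lambda^2)\tilde g^2=-\lambda^2/4,
\]
that is,
\[
2hh_{yy}-h_y^2-(q+\kappa^2+\zeta)h^2=-(\kappa^2+\zeta).
\]
The coefficients of $\zeta^0$, $\zeta^{-1}$ and $\zeta^{-2}$ give in turn
\[
q=-2f,\qquad f_{yy}=\kappa^2f-\tfrac32f^2,\qquad f_y^2=\kappa^2f^2-f^3.
\]
So either $f\equiv0$, or $f=\kappa^2\sech^2(\kappa s/2)$ with $s=y-y_0$ for some $y_0$.

Finally, $\psi=\exp(-\frac12\int_0^y\tilde v)$ solves \eqref{Schr} with $\lambda=0$ and decays at $+\infty$. If $f\equiv0$, this forces $\tilde v\equiv1$, and there is no eigenvalue. Otherwise $\psi$ is a multiple of $\eul^{-s/2}(1+\kappa\tanh(\kappa s/2))$, and $\tilde v=-2\psi_y/\psi=v_\theta(s+\alpha/\kappa)$.
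\end{proof}

\begin{proposition}\label{prop:limits}
Let $|t_n|\to\infty$ and $S_{y_n}v(t_n)\to\tilde v$ in $\K$. Then either $\tilde v\equiv1$, or $L[\tilde v]$ has exactly one eigenvalue in $(0,1)$. In the latter case this eigenvalue is one of the $\lambda_j$, and for some $s\in\R$,
\[
\tilde v=v_{\theta_j}(\,\cdot-s),\qquad Y_j(t_n)-y_n\to s,\qquad y_n/t_n\to2\lambda_j^{-2}.
\]
\end{proposition}

\begin{proof}
The bounded operators $L[S_{y_n}v(t_n)]-L[\tilde v]$ tend to zero strongly, so the resolvents converge strongly. All the operators $L[S_{y_n}v(t_n)]$ have the same spectrum. Hence each eigenvalue of $L[\tilde v]$ in $(0,1)$ is some $\lambda_j$, and the corresponding Riesz projections converge strongly.

Let $\tilde\chi$ be a real normalized eigenfunction of $L[\tilde v]$ for $\lambda_j$, and let $\chi^{(n)}=\chi_j(\,\cdot+y_n,t_n)$. Then $\langle\tilde\chi,\chi^{(n)}\rangle\chi^{(n)}\to\tilde\chi$ in $L^2$. So, for suitable signs, $\pm\chi^{(n)}\to\tilde\chi$ in $L^2$. The convergence is also uniform, because the $\chi^{(n)}$ are bounded in $H^1$. Thus $|\chi_j(y_n,t_n)|\to|\tilde\chi(0)|>0$.

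By Proposition~\ref{prop:loc}, every limit point $(\eta,\tau)$ of $(y_n,t_n)/T_n$ satisfies $\eta=2\tau\lambda_j^{-2}$. Therefore $y_n/t_n\to2\lambda_j^{-2}$, which is possible for at most one $j$. Propositions~\ref{prop:refl} and~\ref{prop:class} now identify $\tilde v$.

It remains to locate the center. As $v_\theta$ is even, $L[v_\theta]$ commutes with the map $(\psi_1,\psi_2)(y)\mapsto(\psi_2,\psi_1)(-y)$. So the positive function $|\tilde\chi|^2$ is symmetric about $s$. The $L^2$ convergence and \eqref{center} give $Y_j(t_n)-y_n\to s$.
\end{proof}

\begin{theorem}[soliton resolution]\label{thm:res}
Let $v_0\in\X$ be arbitrary, and let $v$ and $\hat u$ be given by \eqref{flow} and \eqref{param}. The following hold as $t\to\pm\infty$.
\begin{enumerate}[\rm(i)]
\item For each eigenvalue $\cos\theta_j$, we have $Y_j(t)/t\to2/\cos^2\theta_j$, and $v(\,\cdot+Y_j(t),t)\to v_{\theta_j}$ locally uniformly.
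\item For every integer $N$ with $0\le N\le\N$,
\begin{subequations}\label{res}
\begin{align}
\lim\Bigl\|v(\cdot,t)-1-\sum_{j=1}^N\bigl(v_{\theta_j}(\,\cdot-Y_j(t))-1\bigr)\Bigr\|_\infty&=2(1-\cos\theta_{N+1}),\label{res-v}\\
\limsup\Bigl\|\hat u(\cdot,t)-\sum_{j=1}^N\hat u_{\theta_j}(\,\cdot-Y_j(t))\Bigr\|_\infty&\le\tan^2\theta_{N+1}.\label{res-u}
\end{align}
\end{subequations}
In particular, both remainders tend to zero if $N=\N<\infty$. If $\N=\infty$, they tend to zero for a suitable choice of $N=N(t)\to\infty$.
\item $\inf_yv(y,t)\to2\cos\theta_1-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The distance from $\lambda_j$ to the spectrum of $L[1]$ is $1-\lambda_j$. Hence
\[
1-\lambda_j\le\|(L[1]-\lambda_j)\chi_j\|_2=\|(v-1)\chi_j\|_2\le M\|\chi_j(\cdot,t)\|_\infty.
\]
Let $|t_n|\to\infty$, and let $y_n$ be a maximum point of $|\chi_j(\cdot,t_n)|$. Along a subsequence, $S_{y_n}v(t_n)\to\tilde v$ in $\K$ and $\chi_j(\,\cdot+y_n,t_n)$ converges weakly in $H^1$. The weak limit does not vanish at $0$, so it is an eigenfunction of $L[\tilde v]$ with eigenvalue $\lambda_j$. Proposition~\ref{prop:limits} gives (i) along this subsequence. Since $(t_n)$ was arbitrary, (i) follows.

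(ii) Let $|t_n|\to\infty$ and let $y_n$ be arbitrary. Along a subsequence, $S_{y_n}v(t_n)\to\tilde v$ in $\K$, and each of the sequences $y_n-Y_j(t_n)$, $j\le N$, converges in $[-\infty,\infty]$. By (i), at most one of these limits is finite.

Suppose one is finite. By (i), $\tilde v$ is then the corresponding translate of $v_{\theta_j}$. Since $A[v](0)$ and $B[v](0)$ are continuous on $\K$, both remainders tend to zero at $(y_n,t_n)$.

Suppose none is finite. Then both sums tend to zero at $(y_n,t_n)$. By Proposition~\ref{prop:limits}, $\tilde v$ is either $1$ or a translate of some $v_{\theta_j}$ with $j>N$. In view of \eqref{size}, this proves the upper bounds in \eqref{res}.

If $N<\N$, the choice $y_n=Y_{N+1}(t_n)$ gives the lower bound in \eqref{res-v}. If $\N=\infty$, then $\theta_j\to0$, and $N(t)$ is obtained by a diagonal argument.

(iii) By \eqref{res-v} with $N=0$, the lower limit of $\inf_yv$ is at least $2\cos\theta_1-1$. The reverse inequality follows from (i) if $\N\ge1$, and is trivial if $\N=0$.
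\end{proof}

\section{Regular and non-regular solutions}\label{sec:5}

By Proposition~\ref{prop:corr}, regularity in the $(x,t)$ variables means positivity of $v$. Theorem~\ref{thm:res} controls the sign of $v$ for large $|t|$. We now give a lower bound valid at all times, in terms of the conserved quantity
\[
\mathcal R\coloneqq\frac2\pi\int_1^\infty\arcsin|R(\lambda)|\,\dd\lambda.
\]

\begin{proposition}\label{prop:lower}
Let $v\in\X$ with $\mathcal R<\infty$. For every $y$ there is $\beta\in(0,1]$ such that
\begin{equation}\label{lower}
\beta v(y)\ge2\cos\theta_1-1-\mathcal R.
\end{equation}
The inequality is strict if $\N\ge2$.
\end{proposition}

\begin{proof}
We may take $y=0$. To the right of $\lambda=0$, the function $w_+$ increases from $0$ and $w_-$ decreases from $+\infty$. They do not meet on $(0,\lambda_1)$. So there is $c\in(0,\infty)$ such that $0<w_+<c<w_-<\infty$ on $(0,\lambda_1)$. Put
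\[
G\coloneqq\left(\frac1{c+w_+}-\frac1{c+w_-}\right)^{-1}=\frac{(c+w_+)(c+w_-)}{w_--w_+}.
\]
This is a Herglotz function. By the choice of $c$ and the oddness of $w_\pm$, it is positive on $(-\lambda_1,\lambda_1)$. For $\lambda>1$, \eqref{scat} gives
\[
G=\frac{\ii|c+w_+|^2}{2\Im w_+}\left(1+R\,\frac{c+w_+}{c+\overline{w_+}}\right).
\]
The value $-\overline{G(-\lambda)}$ is given by the same formula with $-c$ in place of $c$. Thus $\varphi\coloneqq\frac12-\frac1\pi\arg G$ satisfies
\[
\varphi(s)=\tfrac12\ \ (|s|<\lambda_1),\qquad\varphi(s)\ge-\tfrac12\ \ (\lambda_1<|s|<1),\qquad|\varphi(s)|\le\tfrac1\pi\arcsin|R(|s|)|\ \ (|s|>1).
\]
In particular $\varphi\in L^1(\R)$, and the exponential representation reads
\[
G(\lambda)=\ii C\exp\int_\R\frac{\varphi(s)\,\dd s}{\lambda-s},\qquad C>0.
\]
On the other hand, by \eqref{winf}, as $\lambda\to\ii\infty$,
\[
G(\lambda)=\frac{\ii(1+c^2)}2\left(1+\frac{\beta v(0)}\lambda+o(\lambda^{-1})\right),\qquad\beta\coloneqq\frac{2c}{1+c^2}.
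\]
Therefore $\beta v(0)=\int_\R\varphi\ge\lambda_1-(1-\lambda_1)-\mathcal R$.

Now let $\N\ge2$, and let $w\in\R\cup\{\infty\}$ be the common value of $w_\pm(\lambda_2)$. The function $G$ has a pole at $\lambda_2$ unless $w=-c$, and a pole at $-\lambda_2$ unless $w=c$. So it has at least one of these poles. Just to the left of that pole $G$ is positive, that is, $\varphi=\frac12$. Hence the inequality is strict.
\end{proof}

The integral $\mathcal R$ can be estimated by the energy that is not carried by the solitons,
\[
\mathcal D[v]\coloneqq E[v]-\frac{32}3\sum_j\sin^3\theta_j.
\]
This quantity is conserved. For data \eqref{IC} one has $E[v_0]=\int_\R\left(4m_0^{-5}m_{0x}^2+m_0^{-3}(m_0^2-1)^2\right)\dd x$.

\begin{proposition}\label{prop:energy}
The functional $\mathcal D$ is nonnegative and upper semicontinuous on $\X$. If $\delta\coloneqq2\cos\theta_1-1-\sqrt{\mathcal D[v]/8}$ is positive, then $v\ge\delta$ on $\R$.
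\end{proposition}

\begin{proof}
By the min-max principle for $(2\partial_y+v)^*(2\partial_y+v)$, we have $|\lambda_j[v]-\lambda_j[\tilde v]|\le\|v-\tilde v\|_\infty$. With Fatou's lemma, this gives the upper semicontinuity.

If $v-1$ is a Schwartz function, the Zakharov--Faddeev trace formula \cite{ZF71} for \eqref{Schr} reads
\[
\mathcal D[v]=\frac{16}\pi\int_0^\infty k^2\log\frac1{1-|R|^2}\,\dd k,\qquad\lambda=\sqrt{1+k^2}.
\]
We have $(\arcsin|R|)^2\le-\log(1-|R|^2)$ and $\dd\lambda=k(1+k^2)^{-1/2}\,\dd k$. The Cauchy--Schwarz inequality then gives
\[
\mathcal R\le\frac2\pi\left(\frac{\pi\mathcal D}{16}\right)^{1/2}\left(\frac\pi2\right)^{1/2}=\sqrt{\mathcal D/8}.
\]
So for such $v$ the remaining claims follow from the trace formula and \eqref{lower}. They extend to $\X$ by density, using the continuity of $\theta_1$ and the upper semicontinuity of $\mathcal D$.
\end{proof}

For $\theta<\frac\pi3$, let $\tilde u_\theta$ be the smooth soliton profile in the $x$ variable, defined by $\tilde u_\theta\left(\int_0^yv_\theta\right)=\hat u_\theta(y)$. We can now state the counterpart of \cite[Theorem 5.7]{BKS20} for general data.

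\begin{theorem}\label{thm:main}
Let $m_0>0$ and $m_0-1\in H^1(\R)$. Let $J$ be the lifespan of the strong solution of \eqref{mCH}--\eqref{IC}, and continue this solution to all $t\in\R$ in the parametric form \eqref{param}. Its behavior depends on the largest angle $\theta_1$ as follows (with $\theta_1=0$ if there is no eigenvalue).
\begin{enumerate}[\rm(i)]
\item If $\theta_1<\frac\pi3$, the continued solution is a strong solution for all large $|t|$. As $t\to\pm\infty$, we have $\|m(t)\|_\infty\to(2\cos\theta_1-1)^{-1}$. There are centers $X_j(t)$ with $X_j(t)/t\to1+2/\cos^2\theta_j$ such that, for every integer $N$ with $0\le N\le\N$,
\begin{equation}\label{res-x}
\limsup_{t\to\pm\infty}\Bigl\|u(\cdot,t)-1-\sum_{j=1}^N\tilde u_{\theta_j}(\,\cdot-X_j(t))\Bigr\|_\infty\le\tan^2\theta_{N+1}.
\end{equation}
If, in addition,
\begin{equation}\label{cond}
\mathcal D[v_0]<8(2\cos\theta_1-1)^2,
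\end{equation}
then $J=\R$ and $m$ is bounded on $\R^2$.
\item If $\theta_1=\frac\pi3$, then $\|m(t)\|_\infty\to\infty$ at both ends of $J$, whether they are finite or infinite.
\item If $\theta_1>\frac\pi3$, then $J$ is bounded and $\|m(t)\|_\infty\to\infty$ at both its ends. For all large $|t|$ the map $x(\cdot,t)$ is not monotone, and the continued solution contains the loop soliton of angle $\theta_1$ in the sense of Theorem~\ref{thm:res}\,{\rm(i)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $x_y=v=1/m$. Items (ii) and (iii), and the first two claims of (i), follow from Theorem~\ref{thm:res} and Proposition~\ref{prop:corr}. The last claim of (i) follows from Proposition~\ref{prop:energy}, applied at each time.

To prove \eqref{res-x}, put $X_j(t)\coloneqq x(Y_j(t),t)$. The limit of $X_j(t)/t$ is given by Proposition~\ref{prop:av} and Theorem~\ref{thm:res}\,(i). The latter also shows that $x(Y_j(t)+s,t)-X_j(t)\to\int_0^sv_{\theta_j}$ locally uniformly in $s$. For large $|t|$ the function $v$ is bounded below by some $c>0$, so that $|x(Y_j(t)+s,t)-X_j(t)|\ge c|s|$. Since the profiles vanish at infinity, we get
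\[
\sup_y\left|\tilde u_{\theta_j}(x(y,t)-X_j(t))-\hat u_{\theta_j}(y-Y_j(t))\right|\to0.
\]
Thus \eqref{res-x} follows from \eqref{res-u}.
\end{proof}

By a \emph{multisoliton} we mean a solution of \eqref{flow} with $R=0$ almost everywhere. Multisolitons exist for any finite set of angles. Indeed, take a classical reflectionless potential $q$ for which $-4\partial_y^2+q$ has the eigenvalues $-\sin^2\theta_j$, with arbitrary norming constants. Then put $v_0=-2\psi_y/\psi$, where $\psi>0$ solves \eqref{Schr} with $\lambda=0$ and decays at $+\infty$.

\begin{corollary}\label{cor:multi}
A multisoliton with $2\le\N\le\infty$ gives a strong solution of \eqref{mCH} for all $t\in\R$ if and only if $\theta_1\le\frac\pi3$. If $\theta_1<\frac\pi3$, then $m\le(2\cos\theta_1-1)^{-1}$, and this bound is optimal. If $\theta_1=\frac\pi3$, the solution is global and $\|m(t)\|_\infty\to\infty$ as $t\to\pm\infty$.
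\end{corollary}

\begin{proof}
Here $\mathcal R=0$. If $\theta_1\le\frac\pi3$, the strict form of \eqref{lower} gives $v>2\cos\theta_1-1\ge0$ on $\R^2$. The other claims follow from Theorem~\ref{thm:res}\,(iii).
\end{proof}

Thus the critical one-soliton is singular at every time, but in the presence of any smaller soliton it is regular at every finite time.

\begin{remark}\label{rem:stab}
The conditions $\theta_1<\frac\pi3$ and \eqref{cond} define an open set of $v_0\in\X$. This set contains all the finite multisolitons just constructed with $\theta_1<\frac\pi3$, since $\mathcal D=0$ for them. So small $H^1$ perturbations of these data give global strong solutions. By \eqref{res-x}, they split into solitons with nearby angles, possibly further small solitons, and a uniformly decaying remainder.
\end{remark}

\begin{remark}\label{rem:blow}
Case (iii) is easy to realize. Suppose that $m_0\ge K>2$ on an interval of length greater than $4\pi/(K-2)$. Then $0<v_0\le1/K$ on a $y$-interval of length $\ell>4\pi K/(K-2)$. Test
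\begin{equation}\label{ray}
\lambda_1=\inf_{\phi\in H^1\setminus\{0\}}\|(2\partial_y+v_0)\phi\|_2/\|\phi\|_2
\end{equation}
with one arch of a sine on this interval. We get $\lambda_1\le2\pi/\ell+1/K<\frac12$, that is, $\theta_1>\frac\pi3$. In particular, there are positive data with $m_0-1\in C_c^\infty(\R)$ that blow up in finite time. Hence Theorem 1.1 of the preprint \cite{YFL22}, which asserts global existence for all positive $m_0$ with $m_0-1\in H^{2,1}\cap H^{1,2}$, cannot hold without a further hypothesis.
\end{remark}

\begin{remark}
Some condition such as \eqref{cond} is needed in (i) to ensure $J=\R$. Since $\|(2\partial_y+1)\phi\|_2\ge\max(\|\phi\|_2,2\|\phi\|_\infty)$, formula \eqref{ray} gives $\lambda_1\ge1-\frac12\|v_0-1\|_2$. Choose $v_0\in\X$ with $\|v_0-1\|_2<1$ and $v_0(0)<0$. Then $\theta_1<\frac\pi3$, so $v(\cdot,-T)>0$ for large $T$. The strong solution starting from $v(\cdot,-T)$ blows up within time $T$. We do not claim that \eqref{cond} is necessary for global existence.
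\end{remark}

\end{document}
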